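\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{exam}[lem]{Example}
\newtheorem{prob}[lem]{Problem}

\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\lcm{\operatorname{lcm}}
\renewcommand\qedsymbol{\ensuremath{\blacksquare}}

\begin{document}

\title{Period Collapse for Nonattacking Riders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Chaiken, Hanusa, and Zaslavsky that the quasipolynomial counting nonattacking placements of identical riders on a square chessboard has period equal to the denominator of its inside-out polytope. Three copies of the rider with moves $(2,1)$, $(2,-1)$, $(4,3)$ give period $20$ and denominator $60$, and every positive integer is the ratio of denominator to period for some rider with three moves. The collapse comes from an exact cancellation between two flats of the attack arrangement. A rule of signs shows that these counterexamples have the fewest possible pieces and, for that number of pieces, the fewest possible moves.
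\end{abstract}


\maketitle

\tableofcontents

\section{In which a conjecture is put in check} \label{intro}

We ask how many polynomials it takes to solve a chess problem. A \emph{rider} is a piece that, like the rook, bishop, or queen, may travel any distance in each of finitely many directions. The number of ways to put $q$ copies of a rider on an $n\times n$ board, none attacking another, is given by a list of polynomials in $n$ that are used in rotation. The length of the shortest such list is the \emph{period}.

The reason there is such a list was found by Chaiken, Hanusa, and Zaslavsky \cite{Q1}. A placement of $q$ pieces is a lattice point in a dilated cube of dimension $2q$, and each attack is a linear equation. Thus one is counting the lattice points of a polytope that miss an arrangement of hyperplanes, which is what the inside-out polytopes of Beck and Zaslavsky \cite{IOP} were made to do. Their theory says that the period divides the \emph{denominator}, the least common denominator of the vertices of the dissected cube.

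In ordinary Ehrhart theory the period can be much smaller than the denominator \cite{MW}. On the chessboard that did not seem to happen, and Chaiken, Hanusa, and Zaslavsky conjectured that \emph{for every rider and every number of pieces, the period equals the denominator} \cite[Conjecture 8.6]{Q2}. The conjecture returns in \cite[Conjecture 2.4]{Q4} and in \cite{Q5}, and it is what would turn the denominator calculations of \cite{Q4} and of Hanusa and Mahankali \cite{HM} into calculations of periods. It has been proved for riders with one move \cite[Theorem 3.2]{Q4} and for bishops \cite{Q6}, and it agrees with all the solved examples in \cite{Q5}.

Our purpose is to show that it is false. Three copies of the rider with basic moves
$$
(2,1),\qquad (2,-1),\qquad (4,3)
$$
have denominator $60$ but period $20$. This rider belongs to a family for which we find both numbers exactly, and their ratio takes every positive integral value (Theorem \ref{T:main}). There are counterexamples with any number of moves from three on (Theorem \ref{T:many}). The same family refutes the expectation, stated in \cite[Section 2.2]{Q4}, that giving a piece another move replaces its period by a multiple (Corollary \ref{C:monotone}). On the positive side, we prove the conjecture for two copies of any rider, for three copies of any rider with two moves, and for three copies of any rider whose slopes all lie between $0$ and $1$ (Corollary \ref{C:true}).

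We work with the M\"obius form of inside-out counting, which splits the count into contributions from the flats of the arrangement. To make a factor disappear from the period, we find the same weighted triangle of lattice points in two different flats, with opposite signs. To keep a factor, we show that all contributions to a pole of the generating function have the same sign. (Both ideas have ancestors. Haase and McAllister \cite{HaaseMc} explained examples of period collapse by cutting a polytope and rearranging the parts. Higashitani, Tran, and Yoshinaga \cite{HTY} showed that there is no collapse when one counts the complement of a central arrangement modulo an integer, where no boundary is present to disturb the signs.)

All our counterexamples use exactly three pieces. We do not decide whether collapse occurs with more, and we end with that question.

\section{In which we set up the board} \label{defs}

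A rider is specified by a nonempty set $M$ of $k$ \emph{moves}, which are primitive, pairwise nonparallel vectors in $\bbZ^2$. Pieces at $z$ and $z'$ \emph{attack} each other if $z-z'$ is a multiple, possibly zero, of a move. We write $o(q;n)$ for the number of nonattacking placements of $q$ labelled pieces on $\{1,\ldots,n\}^2$. Forgetting the labels divides this number by $q!$ and does not affect its period.

Let $\cH$ consist of the hyperplanes
$$
\{(z_1,\ldots,z_q)\in\bbR^{2q} : z_i-z_j\in\bbR m\}, \qquad i<j,\ m\in M.
$$
A \emph{flat} is an intersection of such hyperplanes. A \emph{vertex} of the inside-out polytope $([0,1]^{2q},\cH)$ is a point of the cube that is the only solution of some system of equations of hyperplanes of $\cH$ and facets of the cube. The denominator $D_q=D_q(M)$ is the least positive integer that clears the denominators of all vertices. By \cite[Theorems 4.1 and 4.2]{IOP}, applied as in \cite{Q1}, $o(q;n)$ is a quasipolynomial in $n$ whose period $p_q=p_q(M)$ satisfies
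\begin{equation} \label{E:divides}
p_q \mid D_q,
\end{equation}
and
\begin{equation} \label{E:mobius}
o(q;n)=\sum_{U}\mu(\hat0,U)\,\#\big(U\cap\{1,\ldots,n\}^{2q}\big),
\end{equation}
where $U$ runs through the flats and $\mu$ is the M\"obius function of their lattice.

We detect periods by poles. The generating function of a quasipolynomial is rational, its poles are roots of unity, and the period is the least common multiple of their orders (see \cite[Sections 4.1 and 4.4]{EC1}). To avoid a clash of words, a root of unity has an \emph{order} and a pole has a \emph{multiplicity}. By the poles of a sequence we mean those of its generating function. The following standard fact locates them.

\begin{lem} \label{L:cone}
Let $C\subseteq\bbR^j\times\bbR$ be a relatively open simplicial cone, generated by integral vectors with positive last coordinates $N_1,N_2,\ldots$, and let $\varphi$ be a polynomial. Then $\sum\varphi(u,n)x^n$, summed over the integral points $(u,n)$ of $C$, is a rational function, and the order of each pole divides some $N_i$.
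\end{lem}

\begin{proof}
The integral points of $C$ form finitely many disjoint translates of the monoid spanned by the generators. On each translate the sum is a power of $x$ times a linear combination of products of series $\sum_{\alpha\geq0}\alpha^a x^{\alpha N_i}$.
\end{proof}

A \emph{shape} is a placement of pieces in the plane, taken up to translation. Its \emph{width} $W$ is the greatest abscissa minus the least, its \emph{height} $H$ is the same for ordinates, and we put
$$
N:=\max(W,H),\qquad g:=|W-H|.
$$
We call $N$ the \emph{size}. Writing $a_+:=\max(a,0)$, an integral shape fits on the board in $(n-W)_+(n-H)_+$ ways, and
\begin{equation} \label{E:shape}
\sum_{n\geq0}(n-W)_+(n-H)_+\,x^n=x^N\kappa(x)\big(g+\rho(x)\big),
\end{equation}
where
$$
\kappa(x):=\frac{x}{(1-x)^2},\qquad \rho(x):=\frac{1+x}{1-x}.
$$
If $|x|=1$ and $x\neq1$, then $\kappa(x)=-|1-x|^{-2}$ is negative and $\rho(x)$ has real part $0$.

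\section{In which three pieces are counted flat by flat} \label{three}

Four families of shapes enter into the count for three pieces.
\begin{enumerate}[(a)]
\item For a move $m=(c,d)$ there are the \emph{pairs} $(0,sm)$, $s\in\bbZ$. The \emph{size of the move} is $e(m):=\max(|c|,|d|)$.
\item For a move $m$ there are the \emph{collinear triples} $(0,sm,tm)$, $(s,t)\in\bbZ^2$.
\item For two distinct moves $m,m'$ there are the \emph{elbows} $(0,sm,tm')$, $(s,t)\in\bbZ^2$.
\item For three distinct moves, the integral triangles with sides in those directions are the nonzero integral multiples of a primitive one, $\tau$. The \emph{size of the triangle} means the size of $\tau$.
\end{enumerate}
Let $A_m(n)$, $B_m(n)$, and $P_{m,m'}(n)$ be the sums of $(n-W)_+(n-H)_+$ over the first three families, and let $T_\tau(n)$ be the sum over the positive multiples of $\tau$. The letters $A,B,P,T$ denote the totals over all moves, unordered pairs, or unordered triples of moves, as appropriate. The next formula is \eqref{E:mobius} with like terms collected. (The corresponding calculation for partial queens is in \cite{Q3}.)

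\begin{lem} \label{L:count}
For a rider with $k$ moves, $o(2;n)=n^4+(k-1)n^2-A$, and
\begin{equation} \label{E:count}
\begin{aligned}
o(3;n)={}&n^6+3(k-1)n^4+(k-1)(3k-2)n^2\\
&-3(n^2+2k-2)A+2B+6P-12T .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Let $a_m(z)$ be the number of cells on the line through $z$ in direction $m$. A piece at $z$ attacks $\sum_m a_m(z)-(k-1)$ cells, including its own. Summing over $z$, there are $A-(k-1)n^2$ ordered attacking pairs. Summing the square, there are
$$
B+2P-2(k-1)A+(k-1)^2n^2
$$
ordered triples in which a specified piece attacks both others. Three mutually attacking pieces all coincide, or lie on a line without all coinciding, or form a triangle, so there are $n^2+(B-kn^2)+12T$ such ordered triples. Now apply inclusion and exclusion to the three pairs of pieces.
\end{proof}

By Lemma \ref{L:cone}, the periods of $A_m$ and $B_m$ divide $e(m)$, and that of $T_\tau$ divides the size of $\tau$. Elbows need a closer look. Fix $m=(c,d)$ and $m'=(c',d')$, and allow $s$ and $t$ to be real. On this \emph{elbow plane}, $W$, $H$, and $N$ are convex, piecewise linear functions of $(s,t)$. A \emph{break} is a primitive vector $v\in\bbZ^2$ near which at least one of the three fails to be linear. The vectors $\pm(1,0)$ and $\pm(0,1)$ are always breaks, so the breaks divide the plane into pointed cones. Lemma \ref{L:cone} shows that the part of $P_{m,m'}$ coming from one of these cones has poles only of orders dividing the sizes of its two bounding breaks.

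We sort the breaks into three kinds. Call $v$
\begin{enumerate}[(a)]
\item a \emph{crease} if $W(v)\neq H(v)$ and the larger of the two is linear near $v$;
\item a \emph{corner} if $W(v)=H(v)$ and both are linear near $v$;
\item \emph{plain} otherwise.
\end{enumerate}
At a crease $N$ is linear and the smaller of $W$ and $H$ is not. At a corner $W-H$ changes sign.

\begin{lem} \label{L:plain}
The size of a plain break divides $\lcm(e(m),e(m'))$.
\end{lem}

\begin{proof}
This is clear on the axes, so let $v=(s,t)$ with $st\neq0$. By symmetry we may suppose that $W(v)=N(v)$ and $W$ is not linear near $v$. Then $sc=tc'$, and since $v$ is primitive, $N(v)=|sc|=\lcm(|c|,|c'|)$. As $|sd|$ and $|td'|$ are at most $H(v)\leq N(v)$, we have $|c|=e(m)$ and $|c'|=e(m')$.
\end{proof}

The same sizes control the denominator. (Triangles are treated in \cite[Proposition 5.1]{Q4}, and the vertices belonging to two moves are described in another way in \cite{HM}.)

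\begin{lem} \label{L:denominator}
$D_2$ divides the least common multiple of the sizes of the moves. $D_3$ divides the least common multiple of the sizes of the moves, triangles, and breaks.
\end{lem}

\begin{proof}
Let $z$ be a vertex and $U$ the smallest flat containing it. Then $z$ is an extreme point of $U\cap[0,1]^{2q}$. This polytope is a product over the components of the graph of attacks, so we may assume that graph is connected. The shapes of the points of $U$ then form the zero space, the line spanned by a pair (perhaps with one piece doubled), the line spanned by a triangle, a plane of collinear triples, or an elbow plane.

Some abscissa of $z$ is $0$ or $1$, or else we could slide $z$ both left and right. The same goes for ordinates. Hence $z$ has the same denominator as its shape $\sigma$, and we may assume $\sigma\neq0$. Write the least abscissa and the least ordinate of $z$ as $\lambda(1-W)$ and $\lambda'(1-H)$, where $\lambda,\lambda'\in[0,1]$.

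Suppose $\sigma$ were the midpoint of a segment of shapes on which $W$ and $H$ are affine and $N\leq1$. Measured from the first piece, the greatest abscissa is convex and the least is concave. Their difference $W$ is affine on the segment, so both are, and likewise for ordinates. Keeping $\lambda$ and $\lambda'$ fixed would therefore give a segment in $U\cap[0,1]^{2q}$ with midpoint $z$, which is impossible.

It follows that $N(\sigma)=1$, since otherwise we could rescale $\sigma$. If the shapes form a plane, then $\sigma$ also lies on a ray across which $W$, $H$, or $N$ is nonlinear, since otherwise we could move along $N=1$. In a plane of collinear triples this means that two pieces coincide. In every case $\sigma=v/N(v)$, where the integral shape $v$ is given by a move, a triangle, or a break.
\end{proof}

\section{In which two triangles cancel} \label{cancel}

We now take the two knight moves
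$$
m_+:=(2,1),\qquad m_-:=(2,-1),
$$
and one more move whose slope is between $\frac12$ and $1$.

\begin{thm} \label{T:main}
Let $c$ and $d$ be relatively prime integers with $0<d<c<2d$, and let $M=\{(2,1),(2,-1),(c,d)\}$. Then
$$
p_3(M)=\lcm(4,c,c+2d)\quad\text{ and }\quad D_3(M)=\lcm(4,c,c+2d,2d).
$$
Thus $D_3/p_3$ equals $d$ if $d$ is odd and $d/2$ if $d$ is even. In particular, every positive integer occurs as this ratio.
\end{thm}

In this section we prove that the period is no larger than stated and that $2d$ divides the denominator. That is all one needs to refute the conjecture. The exact values come in Section \ref{signs}.

Put $m:=(c,d)$. We begin by listing the breaks. For the elbows $(0,sm,tm_\pm)$ with $s\geq0$ we have the following widths and heights.
$$
\begin{array}{c|c|c|c}
 & W & H\text{ for }m_+ & H\text{ for }m_- \\ \hline
t\geq0 & \max(sc,2t) & \max(sd,t) & sd+t \\
t\leq0 & sc+2|t| & sd+|t| & \max(sd,|t|)
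\end{array}
$$
For $m_+$ we always have $H\leq W$. For $m_-$ we have $H>W$ exactly when $s(c-d)<t<sd$. For the elbows $(0,sm_+,tm_-)$ one uses the columns for $W$ and $m_-$ with $(2,1)$ in place of $(c,d)$, and again $H\leq W$. Therefore, up to sign, the breaks off the axes lie on the rays shown here.
\begin{equation} \label{E:breaks}
\begin{array}{c|c|c|c}
\text{moves} & \text{ray} & \text{kind} & \text{size} \\ \hline
m,\ m_+ & (2,c) & \text{plain} & \lcm(2,c) \\
 & (1,d) & \text{crease} & 2d \\ \hline
m,\ m_- & (1,-d) & \text{crease} & c+2d \\
 & (1,c-d) & \text{corner} & c \\
 & (2,c) & \text{crease} & (c+2d)/\gcd(2,c) \\
 & (1,d) & \text{corner} & 2d \\ \hline
m_+,\ m_- & (1,1) & \text{plain} & 2 \\
 & (1,-1) & \text{crease} & 4
\end{array}
\end{equation}
The size $2d$ appears twice, and the two appearances undo each other.

\begin{lem} \label{L:cancel}
The period of $P_{m,m_+}+P_{m,m_-}$ divides $L_0:=\lcm(2,c,c+2d)$.
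\end{lem}

\begin{proof}
Call a sequence \emph{harmless} if the orders of all its poles divide $L_0$. In each of the two sums, the terms with $s=0$ add up to $A_{m_\pm}$, which is harmless. The terms with $s\leq-1$ repeat those with $s\geq1$. The terms with $s\geq1$ and $2t\leq sc$ have a harmless sum by \eqref{E:breaks}, since $(1,d)$ lies outside the closure of that sector. It remains to sum over
$$
\Omega:=\{(s,t)\in\bbZ^2 : s\geq1,\ 2t>sc\}.
$$

For $m_+$ the summand on $\Omega$ is
\begin{equation} \label{E:plus}
(n-2t)_+\big(n-\max(sd,t)\big)=(n-2t)_+(n-sd)-(n-2t)_+(t-sd)_+ .
\end{equation}
The first term on the right is a polynomial in $(s,t,n)$, summed over a union of open faces of the cone generated by $(0,0,1)$, $(0,1,2)$, and $(2,c,2c)/\gcd(2,c)$. By Lemma \ref{L:cone} its sum is harmless. Because $t>sd$ implies $2t>sc$, the second term contributes exactly $-K(n)$, where
$$
K(n):=\sum_{s\geq1}\ \sum_{t\in\bbZ}(n-2t)_+(t-sd)_+ .
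$$

For $m_-$ the summand on $\Omega$ is
\begin{equation} \label{E:minus}
\begin{aligned}
(n-2t)_+(n-sd-t)_+={}&(n-2t)(n-sd-t)_+\\
&+(2t-n)_+(n-sd-t)_+ .
\end{aligned}
\end{equation}
The first term on the right is a polynomial summed over a union of open faces of the cone generated by $(0,0,1)$, $(0,1,1)$, and $(2,c,c+2d)$, so its sum is harmless too. If $s\geq1$ and the second term is nonzero, then $sd<n-t<t$, so $(s,t)$ automatically belongs to $\Omega$. We may therefore sum that term over all $s\geq1$ and $t\in\bbZ$. The substitution $t\mapsto n-t$ turns it into $(n-2t)_+(t-sd)_+$. Its sum is $+K(n)$, and the two copies of $K$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, first part]
The triangle is given by the relation
$$
4m+(2d-c)m_-=(c+2d)m_+ .
$$
Its size is $2(c+2d)/\gamma$, where $\gamma:=\gcd(4,2d-c,c+2d)$. If $c$ is odd then so is $c+2d$, and if $c$ is even then so is $\gamma$. In either case the size divides $L_0$. The sizes of the moves also divide $L_0$. By Lemmas \ref{L:count} and \ref{L:cancel},
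\begin{equation} \label{E:rest}
o(3;n)-6P_{m_+,m_-}(n)\ \text{ has period dividing } L_0 .
\end{equation}
By \eqref{E:breaks} the period of $P_{m_+,m_-}$ divides $4$. Hence
\begin{equation} \label{E:upper}
p_3 \mid L:=\lcm(4,c,c+2d).
\end{equation}

On the other hand, write $z_i=(x_i,y_i)$ and impose the six equations
$$
x_1=y_1=0,\quad x_2=1,\quad y_3=0,\quad z_2-z_1\in\bbR m_+,\quad z_2-z_3\in\bbR m .
$$
Their only solution is
\begin{equation} \label{E:vertex}
z_1=(0,0),\qquad z_2=\Big(1,\frac12\Big),\qquad z_3=\Big(1-\frac{c}{2d},\,0\Big),
\end{equation}
which lies in the cube and so is a vertex. The least common denominator of $\frac12$ and $\frac{c}{2d}$ is $2d$, because $\gcd(c,d)=1$. Therefore $2d\mid D_3$.
\end{proof}

\begin{exam}[Twenty and sixty]
For $(c,d)=(4,3)$ the period divides $20$, while the vertex \eqref{E:vertex} has a piece at $(\frac13,0)$. The partner of this vertex is obtained by moving the first piece from $(0,0)$ to $(0,1)$, where it attacks $z_2$ by the other knight move. The missing factor $3$ is carried by $K$. Indeed, in terms of $a=n-2t$ and $b=t-sd$ we have $n=a+2b+2ds$, so
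$$
\sum_n K(n)x^n=\frac{x^{2d+3}}{(1-x)^2(1-x^2)^2(1-x^{2d})} .
$$
Notice that the two flats have the same M\"obius value. The opposite signs come from the way they meet the boundary of the board.
\end{exam}

\section{In which poles acquire signs} \label{signs}

The cancellation in Section \ref{cancel} took place between a crease and a corner. With three pieces, every collapse needs one of each.

\begin{thm} \label{T:signs}
Let $M$ be any rider and $r>1$ a prime power that divides the size of a move, a triangle, or a break. Suppose $r$ does not divide $p_3(M)$. Then
\begin{enumerate}[{\rm(a)}]
\item $r$ divides the size of no move;
\item no elbow plane contains a two-dimensional cone on which $N$ is a linear form with both coefficients divisible by $r$;
\item $r$ divides the size of some crease and the size of some corner.
\end{enumerate}
\end{thm}

We first dispose of two degeneracies.

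\begin{lem} \label{L:square}
If $W=H$ throughout a two-dimensional cone of an elbow plane on which both are linear, then one of the two moves is diagonal, that is, $(\pm1,\pm1)$, and $N$ has a coefficient $\pm1$ on that cone. A primitive triangle with $W=H$ is a break in one of the three elbow planes that contain it.
\end{lem}

\begin{proof}
The coefficient of $s$ is $0$ or $\pm c$ in $W$, and $0$ or $\pm d$ in $H$; similarly for $t$. Some coefficient of $W=H$ is nonzero, say that of $s$. Then $|c|=|d|$, and both equal $1$ because the move is primitive.

A primitive triangle is a primitive vector in each of its three elbow planes. If it has $W=H$ and is not a break in one of them, then $W=H$ nearby, so one of those two moves is diagonal. Were this so in all three planes, two of the sides would be $s(1,1)$ and $t(1,-1)$ with $st\neq0$. Then $W$ and $H$ would be $|s|+|t|$ and $\max(|s|,|t|)$ in some order, a contradiction.
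\end{proof}

\begin{proof}[Proof of Theorem \ref{T:signs}]
Let $\zeta$ be a root of unity of order $r$. By hypothesis it is not a pole of $o(3;n)$. We expand the generating function of each term of \eqref{E:count} in powers of $(1-x/\zeta)^{-1}$, using \eqref{E:shape} and the fact that $1-x^N\sim N(1-x/\zeta)$ when $r\mid N$. Since $g$ is piecewise linear, a sum of \eqref{E:shape} over a $j$-dimensional family of shapes has a pole of multiplicity at most $j+1$ at $\zeta$.

(a) For $m=(c,d)$, put $X=x^{e(m)}$ and $g=\big||c|-|d|\big|$. The generating function of $A_m$ is
\begin{equation} \label{E:pair}
\kappa(x)\big(2g\,\kappa(X)+\rho(x)\rho(X)\big).
\end{equation}
If $r\mid e(m)$, then $g>0$ and \eqref{E:pair} has a double pole at $\zeta$, with negative leading coefficient $2g\kappa(\zeta)/e(m)^2$. Otherwise it is regular there. Thus, if $r$ divides the size of any move, $A$ has a double pole and $n^2A$ has a pole of multiplicity $4$. No other term of \eqref{E:count} has multiplicity more than $3$, so $\zeta$ would be a pole of $o(3;n)$. This proves (a), and shows that $A$ and $B$ are regular at $\zeta$.

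(b) Subdivide each elbow plane into cones, each generated by a basis of $\bbZ^2$, on which $W$, $H$, and $N$ are linear. Suppose one of them has generators $v,w$ whose sizes are both divisible by $r$. Its interior contributes a triple pole with leading coefficient
$$
\frac{\kappa(\zeta)}{N(v)N(w)}\Big(\frac{g(v)}{N(v)}+\frac{g(w)}{N(w)}\Big).
$$
This is negative, for by Lemma \ref{L:square} $g$ does not vanish on the whole cone. All other cones, the rays, and the triangles contribute at most double poles. Hence there is no such pair $v,w$, and (b) follows.

(c) Let $v$ generate a ray of the subdivision, with $r\mid N(v)$, and let $v_1,v_2$ generate the two neighboring rays. Then $v_1+v_2=bv$ for an integer $b$, and by what we have just proved $r$ divides neither $N(v_1)$ nor $N(v_2)$. Put $X=x^{N(v)}$ and $Y_i=x^{N(v_i)}$. Summing \eqref{E:shape} over the points $\alpha v$ and $\alpha v+\beta v_i$, where $\alpha,\beta\geq1$ and $i=1,2$, gives
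\begin{equation} \label{E:star}
\kappa(x)\Big(g(v)\,S\,\kappa(X)+\big(\rho(x)S+R\big)\frac{X}{1-X}\Big),
\end{equation}
where
$$
S:=\frac{1-Y_1Y_2}{(1-Y_1)(1-Y_2)},\qquad R:=g(v_1)\kappa(Y_1)+g(v_2)\kappa(Y_2).
$$
The sets of points belonging to different $v$ are disjoint, and the rest of $P$ is regular at $\zeta$. Let $\omega(v)$ be the limit, as $x\to\zeta$, of $1-X$ times \eqref{E:star}, and let $a_i:=|1-\zeta^{N(v_i)}|>0$. By (a) and Lemma \ref{L:plain}, $v$ is not a plain break. That leaves two cases.

\emph{Suppose $v$ is a crease or is not a break.} Then $N$ is linear across $v$, so $Y_1Y_2=X^b$. Hence $a_1=a_2$ and $S/(1-X)\to b/a_1^2$, and we obtain
$$
\omega(v)=\frac{\kappa(\zeta)}{a_1^2}\big(b\,g(v)-g(v_1)-g(v_2)\big).
$$
The function $g=2N-W-H$ is concave near $v$, and it fails to be linear exactly when $v$ is a crease. So $\omega(v)<0$ at a crease, and $\omega(v)=0$ if $v$ is not a break.

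\emph{Suppose $v$ is a corner.} Then $W-H$ is linear across $v$ and vanishes at $v$, so $g(v)=0$ and $g(v_1)=g(v_2)=:j\geq1$. From $2N=W+H+g$ we get $N(v_1)+N(v_2)=bN(v)+j$. Thus $Y_1Y_2=\zeta^j$ at $x=\zeta$, and there
$$
|\rho S|=|1+\zeta|\,\frac{|1-\zeta^j|}{|1-\zeta|}\,\frac1{a_1a_2}<\frac{2j}{a_1a_2}\leq j\Big(\frac1{a_1^2}+\frac1{a_2^2}\Big)=-R .
$$
Consequently $\omega(v)=\kappa(\zeta)(\rho S+R)$ has positive real part.

We conclude that $P$ has at most a simple pole at $\zeta$, with coefficient $\sum_v\omega(v)/N(v)$. Finally, a triangle $\tau$ whose size is divisible by $r$ has generating function
$$
\kappa(x)\Big(g(\tau)\kappa(X)+\rho(x)\frac{X}{1-X}\Big),\qquad X=x^{N(\tau)}.
$$
If $g(\tau)>0$, this has a double pole with negative leading coefficient, which nothing could cancel. So every such triangle has $W=H$, and the coefficient of its simple pole has real part $0$. It follows that $\sum_v\omega(v)/N(v)$ has real part $0$. By the hypothesis, part (a), and Lemma \ref{L:square}, $r$ divides the size of at least one break, so some term of this sum has nonzero real part. Both signs must therefore occur, which is (c).
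\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, concluded]
The rider $\{m_+,m_-\}$ has a crease of size $4$ and no corner. By Theorem \ref{T:signs} its period for three pieces is divisible by $4$. The terms $A_{m_\pm}$ and $B_{m_\pm}$ have periods dividing $2$, so $P_{m_+,m_-}$ has period exactly $4$.

Now let $r$ be a prime power dividing $L$, and suppose $r\nmid p_3(M)$. Since $r$ divides $4$, $c$, or $c+2d$, Theorem \ref{T:signs} applies. By part (a), $r\nmid c$ and $r\neq2$. By part (c) and \eqref{E:breaks}, $r\mid2d$. Then $r\nmid c+2d$, so $r=4$, $d$ is even, and $c$ is odd. In that case $4\nmid L_0$, and \eqref{E:rest} shows that the poles of order $4$ of $P_{m_+,m_-}$ survive in $o(3;n)$. This contradiction, with \eqref{E:upper}, proves $p_3=L$.

By \eqref{E:divides} and the vertex \eqref{E:vertex}, $\lcm(L,2d)$ divides $D_3$. By Lemma \ref{L:denominator} and the sizes found in Section \ref{cancel}, $D_3$ divides $\lcm(L,2d)$. The ratio is as stated because $\gcd(L,2d)$ is $2$ for odd $d$ and $4$ for even $d$. To obtain the ratio $h$, take $(c,d)=(2h+1,2h)$.
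\end{proof}

The rule of signs also shows that we could not have managed with fewer pieces or, given three pieces, with fewer moves.

\begin{cor} \label{C:true}
The period $p_q(M)$ equals the denominator $D_q(M)$ in each of the following cases:
\begin{enumerate}[{\rm(a)}]
\item $q\leq2$;
\item $q=3$ and all moves have slopes in $[0,1]$;
\item $q=3$ and there are at most two moves.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The case $q=1$ is trivial. For $q=2$, we saw from \eqref{E:pair} that every prime power dividing the size of a move is the order of a pole of $A$. Apply Lemmas \ref{L:count} and \ref{L:denominator}.

In the other cases, suppose that a power $r$ of a prime $\ell$ divides $D_3$ but not $p_3$. By Lemma \ref{L:denominator}, the conclusions of Theorem \ref{T:signs} hold.

(b) We have $H\leq W$ on every elbow plane, so there are no corners.

(c) A single move has no breaks, so there are two moves, $m$ and $m'$. Let $\delta$ be the absolute value of their determinant. The crease and the corner supplied by Theorem \ref{T:signs} are off the axes, because $r$ divides neither $e(m)$ nor $e(m')$. After reflecting the board and negating moves, there are two possibilities.

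First, $m=(c,d)$ and $m'=(c',d')$ with all entries nonnegative. Since there is a corner, $W-H$ takes both signs, so we may assume $c>d$ and $d'>c'$. Thus $e(m)=c$ and $e(m')=d'$. Where $s,t>0$ we have $N=\max(sc,td')$. A corner there has size $\lcm(c,d')$, which $r$ does not divide. A crease there satisfies $sd=td'$ or $sc=tc'$, so its size divides $cd'$. Where $st<0$ there is no crease, and a corner satisfies
$$
|s|c+|t|c'=|s|d+|t|d'=N.
$$
Solving for $s$ and $t$, which are relatively prime, shows that $N\mid\delta$. Hence $r$ divides both $cd'$ and $\delta$. As $r$ divides neither $c$ nor $d'$, the prime $\ell$ divides both. Then $\ell\nmid c'd$, so $\ell\nmid\delta$, a contradiction.

Second, $m=(c,d)$ and $m'=(c',-d')$ with $c,d,c',d'>0$. Where $s,t>0$ we have $W=\max(sc,tc')$ and $H=sd+td'$, and where $st<0$ the two coordinates exchange roles. A crease off the axes has size $\delta/\gcd(c,c')$ or $\delta/\gcd(d,d')$, so $r$ divides $\delta=cd'+c'd$. By exchanging the coordinates or the moves, we may assume our corner satisfies $sc=sd+td'$ with $s,t>0$. Then $e(m)=c$ and $s\mid d'$, so the size $sc$ divides $cd'$. Thus $r$ divides $cd'$, and hence also $c'd$. Since $r\nmid c$, we get in turn $\ell\mid d'$, $\ell\nmid c'$, $r\mid d$, $\ell\nmid c$, and $r\mid d'$. But on one side of the corner $N=sd+td'$, contrary to Theorem \ref{T:signs}(b).
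\end{proof}

\section{In which the piece learns new moves} \label{moves}

Enlarging the set of moves preserves every vertex, so the old denominator divides the new one \cite[Proposition 2.2]{Q4}. Periods were expected to behave in the same way.

\begin{cor} \label{C:monotone}
There are riders $M'\subset M$ for which $p_3(M')$ does not divide $p_3(M)$.
\end{cor}

\begin{proof}
Take $M'=\{(2,1),(4,3)\}$ and $M=M'\cup\{(2,-1)\}$. The vertex \eqref{E:vertex} uses only the moves of $M'$, so $3\mid p_3(M')$ by Corollary \ref{C:true}(c). But $p_3(M)=20$.
\end{proof}

Further moves need not restore the lost factor.

\begin{thm} \label{T:many}
There is a rider with exactly $k$ moves and $p_3\neq D_3$ if and only if $k\geq3$. For each such $k$ the ratio $D_3/p_3$ is unbounded.
\end{thm}

\begin{proof}
The necessity of $k\geq3$ is Corollary \ref{C:true}(c). Given $k\geq3$, let $M_0$ consist of $m_+$, $m_-$, and the moves $(j+1,j)$ for $3\leq j\leq k-1$. Let $\ell$ be any prime greater than the sizes of all moves, triangles, and breaks of $M_0$. Put $m=(2\ell-1,\ell)$ and $M=M_0\cup\{m\}$. The vertex \eqref{E:vertex} shows that $\ell\mid D_3(M)$. We prove that $\ell\nmid p_3(M)$ by going through the terms of \eqref{E:count}. Only those involving $m$ need attention.

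The periods of $A_m$ and $B_m$ divide $2\ell-1$. By Lemma \ref{L:cancel}, that of $P_{m,m_+}+P_{m,m_-}$ divides $2(2\ell-1)(4\ell-1)$. In the elbow plane of $m$ and $(j+1,j)$ we have $H\leq W$. Up to sign, the only break there that is not plain is the crease $(j,\ell)$, of size
$$
\max\big(j(2\ell-1),\,(j+1)\ell\big)=j(2\ell-1).
$$
This size is prime to $\ell$, and by Lemma \ref{L:plain} so are those of the plain breaks.

Last, consider the triangle of $m$ and two moves $m',m''\in M_0$. Up to signs and a common divisor, its sides are
$$
\det(m',m'')\,m,\qquad \det(m,m'')\,m',\qquad \det(m,m')\,m''.
$$
All slopes have absolute value less than $1$, so the size is the horizontal extent of one side. Now $m\equiv(-1,0)\pmod\ell$, and no entry of a move in $M_0$ is divisible by $\ell$. Hence the second and third sides have horizontal extents prime to $\ell$. So does the first, if we also take $\ell$ greater than every $|\det(m',m'')|$. Thus $\ell$ divides $D_3/p_3$ for every sufficiently large prime $\ell$.
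\end{proof}

Two restricted forms of the conjecture are untouched by our examples.

\begin{prob}
For a given $q\geq4$, is there a rider with $p_q\neq D_q$? Our cancellation does not carry over directly, because a fourth piece brings new vertices whose contributions would all have to cancel as well.
\end{prob}

\begin{prob}
Does $p_q=D_q$ for every rider with two moves and every $q$? The vertices are known from \cite{HM}. What is lacking is a rule of signs for vertices at which many pieces touch the edge of the board.
\end{prob}

\end{document}
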